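# The Hijazi inequality on noncompact spin manifolds: sharp forms and a counterexample

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a Hijazi inequality for the whole Dirac spectrum of every complete spin manifold of dimension $n\ge3$, with a sharp correction term given by the volume entropy. The correction vanishes in finite volume. We deduce the conformal Hijazi inequality for all conformally parabolic manifolds. We also prove it under a spectral lower bound on the scalar curvature with optimal constant. Finally, we show that it is false for general complete manifolds, even with bounded geometry. This answers questions of Bär and of Ammann and Große.

## 1. Introduction

Throughout, $(M,g)$ is a connected Riemannian spin manifold without boundary, of dimension $n\ge3$. We write $S$ for the spinor bundle, $D$ for the Dirac operator, $s$ for the scalar curvature, and $\Delta=d^*d$. Put
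$$a=\frac{4(n-1)}{n-2},\quad c_n=\frac{4(n-1)}n,\quad \alpha=\frac{n-2}{n-1},\quad p=\frac{2n}{n-2},\quad q=\frac{2n}{n+1}.$$
Let $E_\gamma(u)=\int(\gamma|du|^2+su^2)$ and $E=E_a$. The bottom of the spectrum of the conformal Laplacian, the Yamabe constant and its spinorial analogue are
$$\mu=\inf_u\frac{E(u)}{\|u\|_2^2},\qquad Q=\inf_u\frac{E(u)}{\|u\|_p^2},\qquad \lambda^+_{\min}=\inf_\phi\frac{\|D\phi\|_q^2}{(D\phi,\phi)}.$$
Here $u\neq0$ is compactly supported and smooth (equivalently, Lipschitz), and $\phi\in C_c^\infty(M,S)$ satisfies $(D\phi,\phi)>0$. The last two quantities are conformal invariants. The manifold is *conformally parabolic* if its conformal class contains a complete metric of finite volume.

On closed manifolds, Hijazi [H] proved
$$\lambda^2\ge\frac n{4(n-1)}\,\mu\qquad\text{for all }\lambda\in\operatorname{spec}D.\tag{H}$$
This implies the conformal Hijazi inequality
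$$(\lambda^+_{\min})^2\ge\frac n{4(n-1)}\,Q.\tag{CH}$$

### Previous results

For complete manifolds of finite volume, Große [G1] proved (H) for eigenvalues. She proved it for the essential spectrum when $n\ge5$, $s$ is bounded below and $Q\ne0$. Nakad [N] obtained $\mathrm{Spin}^c$ versions with the corresponding restrictions on dimension and curvature. Inequality (H) fails on hyperbolic space. Bär [B, Remark 3.7] suggested that it may hold on all complete manifolds of finite volume.

Große [G1] proved (CH) if the conformal class contains a complete metric of finite volume for which either $0\notin\operatorname{spec}_{\rm ess}D$, or $n\ge5$ and $s$ is bounded below. In [G2] she treated manifolds of bounded geometry on which $D$ has $L^r$ lower bounds for $r\in[q,q+\varepsilon]$. That work also assumes either homogeneity and $s>0$, or a strict gap between $\lambda^+_{\min}$ and its value at infinity.

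Ammann and Große [AG] proved modified versions of (CH). Their results give (CH) on certain products $\mathbb H_c^{k+1}\times S^{n-k-1}$ with $(n-k-1)^2>c^2k(k+1)$, where $\mathbb H_c$ has curvature $-c^2$. They left open whether (CH) holds on all complete spin manifolds.

### New results

For complete $M$, let $B_R$ be the ball of radius $R$ about a fixed point, and let
$$h=\liminf_{R\to\infty}R^{-1}\log\operatorname{vol}B_R\in[0,\infty].$$

**Theorem A.** *If $M$ is complete, then every $\lambda\in\operatorname{spec}D$ satisfies*
$$\lambda^2\ge\frac n{4(n-1)}\left(\mu-\frac{h^2}{(n-1)(n-2)}\right).$$

There is no curvature assumption, and both constants are optimal. Equality holds on $S^n$ for $\lambda=n/2$. It also holds on $\mathbb H^n$ for $\lambda=0$: there $\operatorname{spec}D=\mathbb R$ by [Bu], $h=n-1$, and $\mu=a(n-1)^2/4-n(n-1)=\frac{n-1}{n-2}$.

**Corollary.** *Let $M$ be complete and of finite volume. Then (H) holds, and*
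$$\lambda^2\operatorname{vol}(M)^{2/n}\ge\frac n{4(n-1)}\,Q\qquad\text{for all }\lambda\in\operatorname{spec}D.\tag{1}$$
*If $Q(M\setminus K)>0$ for some compact set $K$, then $D$ has discrete spectrum.*

This confirms Bär's suggestion. It also answers the question in the final example of [G1]: if $N$ is closed with positive scalar curvature, no complete conformal metric of finite volume on $N\times\mathbb R$ has essential Dirac spectrum.

**Theorem B.** *Inequality (CH) holds in each of the following cases.*

*(a) $M$ is conformally parabolic.*

*(b) The conformal class contains a possibly incomplete metric $g$ with these two properties:*

- *(B1) $(1+b)^2g$ is complete for some smooth $b\ge0$ in $L^n(g)$;*
- *(B2) $\gamma\Delta+s+V\ge0$ on $C_c^\infty(M)$ for some $\gamma<\frac{4n}{n-1}$ and some $V\in L^{n/2}(g)$.*

Part (a) removes all the additional hypotheses from the main theorem of [G1]. Here are three further consequences.

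1. (CH) holds on every complete manifold with $\operatorname{vol}B_R=O(R^n)$. If $r$ is the distance to a point, a smooth $f$ comparable to $((2+r)\log(2+r))^{-1}$ makes $f^2g$ complete and of finite volume.

2. (CH) holds on every complete manifold with $s\ge0$, or merely with negative part $s_-\in L^{n/2}$. This includes the homogeneous case of [G2].

3. (CH) holds on $\mathbb H_c^{k+1}\times S^{n-k-1}$ for all $c\in[0,1]$ and $k\le n-3$. There the bottom of the spectrum of $\frac{4n}{n-1}\Delta+s$ is $(n-k-1)\big(n-k-2-\frac{c^2k}{n-1}\big)>0$, so the coefficient of $\Delta$ can be decreased slightly.

**Theorem C.** *Let $n\ge3$.*

*(a) There is a complete spin $n$-manifold of bounded geometry with $Q=Q(S^n)$ and $\lambda^+_{\min}=0$.*

*(b) Every noncompact parallelizable spin $n$-manifold has a complete metric with $Q=Q(S^n)$ and $\lambda^+_{\min}=0$. This includes $\mathbb R^n$ and all noncompact spin $3$-manifolds.*

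*(c) (CH) fails for some complete metric satisfying (B2) with $\gamma=\frac{4n}{n-1}$ and $V$ continuous and compactly supported. For every $\varepsilon>0$, it also fails for some complete metric with $\operatorname{vol}B_R=O(R^{n+\varepsilon})$ and $s\in L^{n/2+\varepsilon}$.*

Thus the question of Ammann and Große has a negative answer. The range of $\gamma$ in (B2) is optimal, and so are the exponents in consequences 1 and 2.

### Method

Hijazi's argument can be carried out with the weight $|\psi|^{-2/(n-1)}$, as in [G1] and [FL]. This weight is singular, so it does not combine well with an eigenvalue equation that holds only up to a small $L^2$ error. We replace the spinor by an $\ell^2$-valued spinor for which the error is small *pointwise*, relative to its length. The construction is an instance of Rota's shift model [R].

We also use the refined Kato inequality [CGH] and exponential test functions as in Brooks [Br]. The constant $\frac{4n}{n-1}$ appears in the spectral estimates of Davaux [D] and Wang–Zhu [WZ]. The counterexample uses a zero mode of Aharonov–Casher type [AC] on a branched cover of the plane.

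## 2. Two lemmas

Let $F>0$ be smooth with $F^2g$ complete, and let $\mathcal H=L^2(M,S;F\,d\mathrm{vol}_g)$. By conformal covariance, the map $\psi\mapsto F^{-(n-1)/2}\psi$ identifies $F^{-1}D$ on $\mathcal H$ unitarily with the Dirac operator of $F^2g$. Dirac operators of complete metrics are essentially self-adjoint [GL, Theorem 1.17]. Hence the closure $A$ of $F^{-1}D$ is self-adjoint on $\mathcal H$.

For a sequence of spinors $\Psi=(\psi_j)_{j\ge0}$, we write $|\Psi|^2=\sum_j|\psi_j|^2$. Operators act componentwise.

**Lemma 1.** *Let $\lambda\in\mathbb R$ and $0<\delta_0<\delta$. Let $\psi$ lie in the spectral subspace of $A$ for $[\lambda-\delta_0,\lambda+\delta_0]$. Put $\psi_j=\delta^{-j}(A-\lambda)^j\psi$. Then $\Psi=(\psi_j)_{j\ge0}$ is a smooth section of $S\otimes\ell^2$, and*
$$|\psi|\le|\Psi|,\qquad |D\Psi-\lambda F\Psi|\le\delta F|\Psi|,\qquad \int F|\Psi|^2\le\frac{\|\psi\|_{\mathcal H}^2}{1-\delta_0^2/\delta^2}.$$

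*Proof.* For all $m,j\ge0$, the spectral theorem gives
$$\|A^m\psi_j\|_{\mathcal H}\le(|\lambda|+\delta_0)^m(\delta_0/\delta)^j\|\psi\|_{\mathcal H}.$$
By interior elliptic estimates, every $C^m$ norm of $\psi_j$ on a compact set is $O((\delta_0/\delta)^j)$. Thus $\Psi$ is smooth. The case $m=0$ gives the integral bound. The pointwise bounds follow from $\psi_0=\psi$ and $(D-\lambda F)\psi_j=\delta F\psi_{j+1}$. ∎

For a smooth section $\Psi$ of $S\otimes\ell^2$, put $v=|\Psi|$ and
$$P_X\Psi=\nabla_X\Psi+\tfrac1nX\cdot D\Psi,\qquad \theta=\tfrac12d(v^2),\qquad\tau(X)=\operatorname{Re}\langle X\cdot D\Psi,\Psi\rangle.$$
The function $v$ is locally Lipschitz. Since $\operatorname{Re}\langle X\cdot\Psi,\Psi\rangle=0$, we have
$$|\tau|\le v\,|D\Psi-\lambda\Psi|\qquad\text{for every }\lambda\in\mathbb R.\tag{2}$$

**Lemma 2.** *For every compactly supported Lipschitz function $W\ge0$,*
$$\int W\big(4|P\Psi|^2+sv^2\big)+4\int\langle dW,\theta+\tau\rangle=c_n\int W|D\Psi|^2.\tag{3}$$
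*At every point, and for every number $\rho\ge v$,*
$$|\theta+\tau/n|^2\le\tfrac{n-1}n\,v^2|P\Psi|^2,\tag{4}$$
$$\rho^2|P\Psi|^2-\tfrac2{n-1}\langle\theta,\theta+\tau\rangle\ge\alpha|\theta|^2.\tag{5}$$

*Proof.* We have $D^2=\nabla^*\nabla+s/4$ and $|\nabla\Psi|^2=|P\Psi|^2+\frac1n|D\Psi|^2$. Hence
$$\operatorname{div}(\theta+\tau)=|\nabla\Psi|^2+\tfrac s4v^2-|D\Psi|^2=|P\Psi|^2+\tfrac s4v^2-\tfrac{n-1}n|D\Psi|^2.$$
Integration against $4W$ gives (3).

In an orthonormal frame, $\sum_ie_i\cdot P_{e_i}\Psi=0$. Therefore $|P_{e_1}\Psi|^2\le(n-1)\sum_{i\ge2}|P_{e_i}\Psi|^2$, that is, $|P_{e_1}\Psi|^2\le\frac{n-1}n|P\Psi|^2$. The unit vector $e_1$ is arbitrary, and $(\theta+\tau/n)(e_1)=\operatorname{Re}\langle P_{e_1}\Psi,\Psi\rangle$. This proves (4).

By (4), the left side of (5) is at least
$$\tfrac n{n-1}|\theta+\tau/n|^2-\tfrac2{n-1}\langle\theta,\theta+\tau\rangle=\alpha|\theta|^2+\tfrac1{n(n-1)}|\tau|^2.\qquad∎$$

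## 3. The spectral inequality

**Lemma 3.** *Suppose $|D\Psi-\lambda\Psi|\le\delta|\Psi|$. Put $u=v^\alpha$ and $u_t=(v^2+t^2)^{\alpha/2}$. For every compactly supported Lipschitz function $\eta\ge0$,*
$$\limsup_{t\downarrow0}E(\eta u_t)\le\int\Big(c_n(|\lambda|+\delta)^2\eta^2+a|d\eta|^2+8\delta\eta|d\eta|\Big)u^2.$$

*Proof.* Let $\rho=(v^2+t^2)^{1/2}$ and $W=\eta^2\rho^{2\alpha-2}$. Then
$$du_t=\alpha\rho^{\alpha-2}\theta,\qquad dW=2\eta\rho^{2\alpha-2}d\eta-\tfrac2{n-1}\eta^2\rho^{2\alpha-4}\theta.$$
Since $a=4/\alpha$, inequality (5) gives
$$4W|P\Psi|^2+4\langle dW,\theta+\tau\rangle\ge a\eta^2|du_t|^2+2a\eta u_t\langle d\eta,du_t\rangle-8\eta|d\eta|\rho^{2\alpha-2}|\tau|.$$
The first two terms on the right sum to $a|d(\eta u_t)|^2-au_t^2|d\eta|^2$. By (2), $|\tau|\le\delta v^2$. Thus (3) yields
$$\int\Big(a|d(\eta u_t)|^2+s\eta^2\rho^{2\alpha-2}v^2\Big)\le a\int u_t^2|d\eta|^2+\int\Big(c_n(|\lambda|+\delta)^2\eta^2+8\delta\eta|d\eta|\Big)\rho^{2\alpha-2}v^2.$$
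As $t\to0$, both $u_t^2$ and $\rho^{2\alpha-2}v^2$ converge locally uniformly to $u^2$. The claim follows. ∎

**Proof of Theorem A.** We may assume $h<\infty$ and $\mu>-\infty$. Fix $\delta>0$ and $\kappa>\frac h{2(n-1)}$. The spectral subspace of $D$ for $[\lambda-\delta/2,\lambda+\delta/2]$ is nonzero. So Lemma 1, with $F=1$, gives a nonzero square-integrable $\Psi$ with $|D\Psi-\lambda\Psi|\le\delta|\Psi|$.

Let $u=|\Psi|^\alpha$. By Hölder's inequality,
$$\|u\|_{L^2(B_R)}\le\|\Psi\|_2^\alpha\,(\operatorname{vol}B_R)^{\frac1{2(n-1)}}.$$
Hence $e^{-\kappa R}\|u\|_{L^2(B_R)}\to0$ along some sequence $R\to\infty$.

Let $r$ be the distance to the centre of the balls, and put $\eta=(e^{-\kappa r}-e^{-\kappa R})_+$. This function has compact support by completeness, and
$$\|u\,d\eta\|_2\le\kappa\|\eta u\|_2+\kappa e^{-\kappa R}\|u\|_{L^2(B_R)}.$$
The norm $\|\eta u\|_2$ is nondecreasing in $R$ and eventually positive. So $\limsup\|u\,d\eta\|_2/\|\eta u\|_2\le\kappa$ along the sequence.

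Now combine $\mu\|\eta u_t\|_2^2\le E(\eta u_t)$ with Lemma 3, divide by $\|\eta u\|_2^2$, and let $R\to\infty$ along the sequence. We obtain
$$\mu\le c_n(|\lambda|+\delta)^2+a\kappa^2+8\delta\kappa.$$
Letting $\delta\to0$ and $\kappa\to\frac h{2(n-1)}$ gives $\mu\le c_n\lambda^2+\frac{h^2}{(n-1)(n-2)}$. ∎

*Remark.* The proof applies to any Dirac bundle, with $D^2=\nabla^*\nabla+\mathcal R$, if $s$ is replaced by a continuous lower bound for $4\mathcal R$. Then (3) holds with "$\le$", which is all we used. This removes the restrictions on dimension and curvature from Nakad's theorem on the essential spectrum as well.

**Proof of the Corollary.** Finite volume gives $h=0$, and hence (H). If $Q\ge0$, Hölder's inequality gives $\mu\operatorname{vol}(M)^{2/n}\ge Q$, which proves (1). If $Q<0$, then (1) is trivial.

Suppose now that $M$ is noncompact and $Q_0=Q(M\setminus K)>0$. Fix $\delta>0$, and let $\mathcal V$ be the spectral subspace of $D$ for $[-\delta/2,\delta/2]$. We show that $\dim\mathcal V<\infty$.

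Keeping $Q_0$ fixed, enlarge $K$ until $c_n\delta^2\operatorname{vol}(M\setminus K)^{2/n}\le Q_0/2$. Choose a smooth $\zeta:M\to[0,1]$ that vanishes near $K$ and equals $1$ outside a compact set $K'$. For $\psi\in\mathcal V$, form $\Psi$ as in Lemma 1 with $\lambda=0$ and $F=1$. Then $u=|\Psi|^\alpha\in L^2$, because the volume is finite. Apply Lemma 3 with $\eta=\zeta\,(1-r/R)_+$ and let $R\to\infty$:
$$Q_0\|\zeta u\|_p^2\le c_n\delta^2\|\zeta u\|_2^2+C\int_{K'}u^2.$$
In particular the left side is finite. By Hölder's inequality it absorbs the first term on the right, so
$$\|\Psi\|_{L^{p\alpha}(M\setminus K')}\le C\|\Psi\|_{L^{2\alpha}(K')}.$$
Since $2\alpha<2<p\alpha$ and the volume is finite, we obtain $\|\psi\|_2\le\|\Psi\|_2\le C\|\Psi\|_{L^2(K')}$, with $C$ independent of $\psi$.

Each linear map $\psi\mapsto\psi_j|_{K'}$ from $\mathcal V$ to $L^2(K')$ is compact by elliptic estimates, and has norm at most $2^{-j}$. Thus $\psi\mapsto\Psi|_{K'}$ is both compact and bounded below. This forces $\dim\mathcal V<\infty$. ∎

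## 4. Proof of Theorem B

We may assume $Q>0$. In case (a), take $g$ complete of finite volume and put $b=1$. In case (b), we may assume $b>0$, by adding a positive smooth function in $L^n$.

Fix $\phi\in C_c^\infty(M,S)$ with $(D\phi,\phi)>0$. It suffices to prove
$$\|f\|_n\int f^{-1}|D\phi|^2\ge\sqrt{Q/c_n}\;(D\phi,\phi)\tag{6}$$
for every smooth $f\in L^n$ that is bounded below by a positive multiple of $b$. Indeed, take $f=(|D\phi|^2+\nu b^{n+1})^{1/(n+1)}$ with $\nu>0$. Then $f^{-1}|D\phi|^2\le|D\phi|^q$, and $\int f^n\to\int|D\phi|^q$ as $\nu\to0$. So (6) gives $\|D\phi\|_q^2\ge\sqrt{Q/c_n}\,(D\phi,\phi)$, which is (CH).

Together with Hölder's inequality, this choice of $f$ also shows that the infimum of the left side of (6) over all smooth positive $f\in L^n$ is $\|D\phi\|_q^2$. Hence our definition of $\lambda^+_{\min}$ agrees with that of [G1].

### Part (a)

The metric $f^2g$ is complete and has volume $\|f\|_n^n$. By (1), the spectrum of $A=f^{-1}D$ avoids $(-\ell,\ell)$, where $\ell=\sqrt{Q/c_n}\,/\|f\|_n$. The spectral theorem gives $\|A\phi\|_{\mathcal H}^2\ge\ell\,(A\phi,\phi)_{\mathcal H}$. This is (6). ∎

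### Part (b)

Fix $f$ and numbers
$$\Lambda>\Lambda_0>\frac{\int f^{-1}|D\phi|^2}{(D\phi,\phi)}.$$
To prove (6), it suffices to show that
$$Q\le c_n\Lambda^2\|f\|_n^2.\tag{7}$$
Below, $C$ and $c_0$ denote positive constants independent of the parameters $\varepsilon,t,R$.

**Step 1: coercivity.** We may assume $\gamma\ge0$. Fix $\gamma<\gamma_1<\gamma_2<\frac{4n}{n-1}$. Since $\frac{4n}{n-1}<a$, we can write $\gamma_1=(1-\sigma)\gamma+\sigma a$ with $0<\sigma<1$. For compactly supported Lipschitz $u$, (B2) gives
$$E_{\gamma_1}(u)\ge\sigma Q\|u\|_p^2-\int|V|u^2.$$
Since $f>0$, dominated convergence gives $\|(|V|-Cf^2)_+\|_{n/2}\le\sigma Q$ for large $C$. Therefore
$$E_{\gamma_2}(u)\ge(\gamma_2-\gamma_1)\|du\|_2^2-C\int f^2u^2.\tag{8}$$

**Step 2: the spinor and its truncated length.** For $0<\varepsilon<1$, put $F=(f^2+\varepsilon^2)^{1/2}$. By (B1), $F^2g$ is complete. Let $A$ and $\mathcal H$ be as in Section 2, and put $\psi=\mathbf 1_{[0,\Lambda_0]}(A)\phi$. Since $\Lambda_0x-x^2\le\frac14\Lambda_0^2\,\mathbf 1_{[0,\Lambda_0]}(x)$ on $\mathbb R$,
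$$0<\Lambda_0(D\phi,\phi)-\int f^{-1}|D\phi|^2\le\Lambda_0(A\phi,\phi)_{\mathcal H}-\|A\phi\|_{\mathcal H}^2\le\tfrac14\Lambda_0^2\|\psi\|_{\mathcal H}^2.$$
With $K=\operatorname{supp}\phi$, we also have $\|\psi\|_{\mathcal H}^2=(\psi,\phi)_{\mathcal H}\le C\int_K|\psi|$ and $\|\psi\|_{\mathcal H}\le\|\phi\|_{\mathcal H}\le C$.

Apply Lemma 1 with $\lambda=0$, $\delta_0=\Lambda_0$ and $\delta=\Lambda$. The resulting $\Psi$ and $v=|\Psi|$ satisfy
$$|D\Psi|\le\Lambda Fv,\qquad\int Fv^2\le C,\qquad\int_Kv\ge c_0.\tag{9}$$

For $t\in[\varepsilon^{1/2},\varepsilon^{1/4}]$, put
$$\rho=\max(v,t),\qquad w=w_t=\rho^{\alpha-1}v=\min(v^\alpha,\,t^{\alpha-1}v).$$
Since $(2-\alpha)/(1-\alpha)=n$, Hölder's inequality gives, for every measurable set $U$,
$$\int_Uf^2w^2\le\Big(\int fv^2\Big)^\alpha\Big(\int_Uf^n\Big)^{1-\alpha}\le C\Big(\int_Uf^n\Big)^{1-\alpha}.\tag{10}$$
Since $2-2\alpha\le1$, we also have $\varepsilon^2\int w^2\le\varepsilon t^{2\alpha-2}\int Fv^2\le C\varepsilon^{1/2}$. Consequently
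$$\int F^2w^2=\int f^2w^2+o(1)\le C,\qquad\int_{\{v\le t\}}F^2w^2=o(1).\tag{11}$$
Here and below, $o(1)$ is bounded and tends to zero as $\varepsilon\to0$, uniformly in the other parameters. For the last estimate, use (10) outside a large compact set, and use $w\le t^\alpha$ on the part of $\{v\le t\}$ inside it.

**Step 3: the energy estimate.** Let $r_F$ be the distance to a fixed point in the metric $F^2g$. For $R\ge1$, put $\eta=(1-r_F/R)_+$. This function has compact support, and $|d\eta|_g\le F/R$. We apply (3) with $W=\eta^2\rho^{2\alpha-2}$.

On $\{v>t\}$, inequality (5) gives
$$4\rho^{2\alpha-2}|P\Psi|^2+4\langle d(\rho^{2\alpha-2}),\theta+\tau\rangle\ge a|dw|^2.$$
Almost everywhere on $\{v\le t\}$ we have $d\rho=0$ and, by (2) and (4),
$$|dv|\le\sqrt{\tfrac{n-1}n}\,|P\Psi|+\tfrac1n|D\Psi|.$$
Because $\gamma_2\frac{n-1}n<4$, it follows on this set that
$$4\rho^{2\alpha-2}|P\Psi|^2\ge\gamma_2|dw|^2-CF^2w^2.$$

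The term of (3) containing $d\eta$ is bounded pointwise by $C\eta|d\eta|(w|dw|+Fw^2)$. The difference between $\eta^2|dw|^2$ and $|d(\eta w)|^2$ is bounded by $2\eta|d\eta|w|dw|+|d\eta|^2w^2$. By (11), the integrals of both errors are at most $CR^{-1}(1+\|\eta\,dw\|_2)$. Thus (3), (9) and (11) give
$$E_{\gamma_2}(\eta w)+(a-\gamma_2)\int_{\{v>t\}}|d(\eta w)|^2\le c_n\Lambda^2\int f^2w^2+o(1)+\frac CR\big(1+\|\eta\,dw\|_2\big).\tag{12}$$

By (8) and (11), this implies $\|d(\eta w)\|_2^2\le C(1+\|\eta\,dw\|_2)$. Since $\|w\,d\eta\|_2\le C/R$, we get $\|\eta\,dw\|_2\le C$. Letting $R\to\infty$ shows that
$$\|dw_t\|_2\le C,\tag{13}$$
and that $d(\eta w)\to dw$ in $L^2$.

The left side of (12) equals $E(\eta w)-(a-\gamma_2)\int_{\{v\le t\}}|d(\eta w)|^2$. Use $E(\eta w)\ge Q\|\eta w\|_p^2$ and let $R\to\infty$. We find that $w\in L^p$ and
$$Q\|w\|_p^2\le c_n\Lambda^2\int f^2w^2+(a-\gamma_2)I(t)+o(1),\qquad I(t):=t^{2\alpha-2}\int_{\{v\le t\}}|dv|^2.\tag{14}$$

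**Step 4: the choice of $t$.** Let $t_0=\varepsilon^{1/2}$. By Tonelli's theorem and (13),
$$\int_{t_0}^\infty I(t)\frac{dt}t=\frac1{2-2\alpha}\int\max(v,t_0)^{2\alpha-2}|dv|^2\le C\|dw_{t_0}\|_2^2\le C.$$
So some $t\in[\varepsilon^{1/2},\varepsilon^{1/4}]$ has $I(t)\le C/|\log\varepsilon|$. For this $t$, (14) and Hölder's inequality give
$$\limsup_{\varepsilon\to0}\ \big(Q-c_n\Lambda^2\|f\|_n^2\big)\|w\|_p^2\le0.$$
Finally, $v\le t+w^{1/\alpha}$ and $1/\alpha<p$. Hence (9) gives $c_0\le Ct+C\|w\|_p^{1/\alpha}$, so $\|w\|_p$ stays bounded away from zero as $\varepsilon\to0$. This proves (7). ∎

## 5. Proof of Theorem C

The following fact goes back to Schoen and Yau [SY].

**Lemma 4.** *If there is a local isometry $\pi:Y\to\mathbb R^n$, then $Q(Y)=Q(S^n)$.*

*Proof.* The manifold $Y$ contains a Euclidean ball, so $Q(Y)\le Q(\mathbb R^n)=Q(S^n)$ by scaling.

Conversely, let $u\in C_c^\infty(Y)$, and let $\pi_*$ denote summation over fibres. By a partition of unity, $\pi_*(u^2)$ is smooth and compactly supported. By Cauchy–Schwarz, $U=(\pi_*(u^2))^{1/2}$ is Lipschitz, with $|dU|^2\le\pi_*|du|^2$ almost everywhere. Also $U^p\ge\pi_*|u|^p$, since $p>2$. Hence
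$$E(u)\ge a\int_{\mathbb R^n}|dU|^2\ge Q(S^n)\|U\|_p^2\ge Q(S^n)\|u\|_p^2.\qquad∎$$

### Part (a)

Put $k=n+1$, let $Z\subset\mathbb C$ be the set of $2k$-th roots of unity, and define
$$\Sigma=\{(z,\omega)\in\mathbb C^2:\ \omega^k(z^{2k}-1)=1\},\qquad X=\Sigma\times\mathbb R^{n-2}.$$
The projection $z:\Sigma\to\mathbb C\setminus Z$ is a $k$-sheeted covering. It is connected because the roots are simple.

Write $z=x_1+ix_2$ and $y=(x_3,\dots,x_n)$. Give $X$ the flat metric $g$ and the spin structure pulled back by $\pi=(z,y):X\to\mathbb R^n$. By Lemma 4, $Q(X)=Q(S^n)$. Spinors on $X$ are vector-valued functions, and $D=\sum_je_j\cdot\partial_j$.

**Cutting off $\omega$.** The function $\omega$ is holomorphic on $\Sigma$. Its modulus is comparable to $\operatorname{dist}(z,Z)^{-1/k}$ near $Z$ and to $|z|^{-2}$ near infinity. Hence $\omega\in L^q(\Sigma)\cap L^2(\Sigma)$.

For small $\delta>0$, choose a smooth $\zeta_\delta:\mathbb C\to[0,1]$ with these properties:

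- $\zeta_\delta=0$ where $\operatorname{dist}(z,Z)\le\delta$ or $|z|\ge2/\delta$;
- $\zeta_\delta=1$ where $\operatorname{dist}(z,Z)\ge2\delta$ and $|z|\le1/\delta$;
- $|d\zeta_\delta|\le C/\delta$ on the small annuli, and $|d\zeta_\delta|\le C\delta$ on the large annulus.

Then $\omega_\delta=\zeta_\delta\omega$ lies in $C_c^\infty(\Sigma)$ and converges to $\omega$ in $L^q$ and $L^2$. Moreover,
$$\|\partial_{\bar z}\omega_\delta\|_q^q\le C\big(\delta^{2-q(1+1/k)}+\delta^{3q-2}\big)\longrightarrow0,\tag{15}$$
because $2-q(1+1/k)=2/(n+1)^2>0$.

**The test spinors.** The skew-Hermitian endomorphisms $e_1e_2$ and $e_3$ commute, and both square to $-1$. Multiplication by $e_1$ exchanges the two eigenspaces of $e_1e_2$. So there is a constant unit spinor $\xi$ with
$$e_1e_2\xi=-i\xi,\qquad e_3\xi=i\varsigma\xi,\qquad\varsigma\in\{1,-1\}.$$
Then $e_2\xi=ie_1\xi$. For $j\ne3$ we have $e_j\xi\perp\xi$, because $e_j$ anticommutes with $e_3$.

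Choose a real $\chi_0\in C_c^\infty(\mathbb R^{n-2})$ with $\int\chi_0^2=1$, and put $\chi(y)=e^{-i\varsigma x_3}\chi_0(y)$. For $T>0$, let
$$\phi=\omega_\delta\,\chi(y/T)\,\xi\in C_c^\infty(X,S).$$
We compute
$$D\phi=2(\partial_{\bar z}\omega_\delta)\,\chi(y/T)\,e_1\xi+T^{-1}\omega_\delta\sum_{j\ge3}(\partial_j\chi)(y/T)\,e_j\xi.$$
Only the term $j=3$ contributes to $(D\phi,\phi)$, and $\int i\varsigma(\partial_3\chi)\bar\chi=1$. Hence
$$(D\phi,\phi)=T^{n-3}\|\omega_\delta\|_2^2>0,\qquad\|D\phi\|_q\le CT^{(n-2)/q}\big(\|\partial_{\bar z}\omega_\delta\|_q+T^{-1}\|\omega_\delta\|_q\big),$$
with $C$ independent of $\delta$ and $T$. Let $\delta\to0$ with $T$ fixed. By (15),
$$\lambda^+_{\min}(X)\le C\,T^{2(n-2)/q-2-(n-3)}\,\frac{\|\omega\|_q^2}{\|\omega\|_2^2}=C'\,T^{-2/n}.$$
Letting $T\to\infty$ gives $\lambda^+_{\min}(X)=0$.

**Bounded geometry.** Choose a smooth $\varrho>0$ on $\mathbb C\setminus Z$ that equals $\operatorname{dist}(z,Z)$ near $Z$ and equals $1$ for large $|z|$. In polar coordinates about a point of $Z$,
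$$\varrho^{-2}g=d\vartheta^2+\frac{d\varrho^2+|dy|^2}{\varrho^2},\qquad\vartheta\in\mathbb R/2\pi k\mathbb Z.$$
This is the product metric of a circle and $\mathbb H^{n-1}$. The region where $|z|$ is large covers a Euclidean exterior region isometrically. The remaining region is compact modulo the translations in $y$, which are isometries. Thus $\varrho^{-2}g$ is complete and has bounded geometry. Since $Q$ and $\lambda^+_{\min}$ are conformal invariants, (a) follows. ∎

### Part (b)

We use the relative immersion theorem for open manifolds [EM, §7.2] in the following form.

> Let $N\subset M$ be a codimension-zero submanifold with boundary, closed as a subset, such that $M\setminus\operatorname{int}N$ is connected and noncompact. Suppose an immersion into $\mathbb R^n$ is given near $N$, and its differential extends to a trivialization of $TM$. Then there is an immersion $M\to\mathbb R^n$ that agrees with it near $N$.

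For each $j\ge1$, part (a) gives a test spinor $\phi_j$ on the flat manifold $X$ with quotient less than $1/j$. Its support lies in the interior of a product $N_j\subset X$ of a compact connected surface with boundary and a closed $(n-2)$-ball. After rounding corners, $N_j$ is an orientable $n$-ball with finitely many $1$-handles.

Choose a locally finite family of disjoint balls in $M$ and a positively oriented framing of $M$. Embed $N_j$ in the $j$-th ball, preserving orientation, as a regular neighbourhood of a graph. Since $n\ge3$, the complement of the interiors of the images is connected. It is also noncompact.

Each $N_j$ now has two framings, one from $M$ and one from $d\pi$. It retracts to a wedge of circles, one for each handle. So the framings differ up to homotopy by one element of $\pi_1SO(n)=\mathbb Z/2$ for each handle. Precomposing the embedding with a full twist of a handle $[0,1]\times B^{n-1}$ changes the corresponding element. We can therefore make the two framings homotopic. The spin structures on $N_j$ then agree as well, since a ball has only one spin structure.

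By homotopy extension, $d\pi$ extends from a neighbourhood of $\bigcup_jN_j$ to a trivialization of $TM$. The immersion theorem gives an immersion $M\to\mathbb R^n$ equal to $\pi$ on every $N_j$. The induced metric has $Q=Q(S^n)$ by Lemma 4, and the spinors $\phi_j$ show that $\lambda^+_{\min}=0$. Every conformal class contains a complete metric, so (b) follows. ∎

### Part (c)

By (a) and Lemma 4, there is a relatively compact smooth domain $\Omega$ in the flat manifold $(X,g)$ on which (CH) fails. Let $x>0$ be a smooth function on $\Omega$ that equals the distance to $\partial\Omega$ near $\partial\Omega$. For $\beta\ge1$, the metric $g_\beta=x^{-2\beta}g$ is complete and violates (CH). Its scalar curvature is
$$s_\beta=-2(n-1)x^\beta\Delta_g(x^\beta)-n(n-1)|d(x^\beta)|_g^2=O(x^{2\beta-2}).$$

Let $\beta>1$. Near $\partial\Omega$, the $g_\beta$-distance from a fixed point is comparable to $x^{1-\beta}$. The volume form is $x^{-n\beta}d\mathrm{vol}_g$. With $m_\beta=\frac{n\beta-1}{\beta-1}$, it follows that
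$$\operatorname{vol}B_R=O(R^{m_\beta}),\qquad s_\beta\in L^m(g_\beta)\quad\text{for all }m>m_\beta/2.$$
Since $m_\beta\to n$ as $\beta\to\infty$, this proves the second assertion of (c).

For the first assertion, take $\beta=1$ and put $r=-\log x$. For large $r$ we have $s_1=-n(n-1)+O(e^{-r})$, and functions of $r$ satisfy
$$\Delta_{g_1}G=-G''-\big(n-1+O(e^{-r})\big)G'.$$
Choose a smooth $G>0$ on $\Omega$ that equals $r^{1/2}e^{-(n-1)r/2}$ for large $r$. With $\gamma=\frac{4n}{n-1}$ we have $\gamma(n-1)^2/4=n(n-1)$. Hence, for large $r$,
$$(\gamma\Delta_{g_1}+s_1)G=\Big(\frac\gamma{4r^2}+O(e^{-r})\Big)G\ge0.$$
So $(\gamma\Delta_{g_1}+s_1+V)G\ge0$ on $\Omega$ for some continuous compactly supported $V$. For $u\in C_c^\infty(\Omega)$, integration by parts in the metric $g_1$ gives
$$E_\gamma(u)+\int Vu^2=\gamma\int G^2|d(u/G)|^2+\int\frac{u^2}G\,(\gamma\Delta_{g_1}+s_1+V)G\ge0.$$
This is (B2) with $\gamma=\frac{4n}{n-1}$. ∎

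## References

[AC] Y. Aharonov, A. Casher, *Ground state of a spin-1/2 charged particle in a two-dimensional magnetic field*, Phys. Rev. A 19 (1979).

[AG] B. Ammann, N. Große, *Relations between threshold constants for Yamabe type bordism invariants*, arXiv:1502.05232.

[B] C. Bär, *Spectral bounds for Dirac operators on open manifolds*, arXiv:0810.5598.

[Br] R. Brooks, *A relation between growth and the spectrum of the Laplacian*, Math. Z. 178 (1981).

[Bu] U. Bunke, *The spectrum of the Dirac operator on the hyperbolic space*, Math. Nachr. 153 (1991).

[CGH] D. Calderbank, P. Gauduchon, M. Herzlich, *Refined Kato inequalities and conformal weights in Riemannian geometry*, J. Funct. Anal. 173 (2000).

[D] H. Davaux, *An optimal inequality between scalar curvature and spectrum of the Laplacian*, arXiv:math/0203271.

[EM] Y. Eliashberg, N. Mishachev, *Introduction to the h-Principle*, Graduate Studies in Mathematics 48, AMS, 2002.

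[FL] R. L. Frank, M. Loss, *A sharp criterion for zero modes of the Dirac equation*, arXiv:2201.03610.

[G1] N. Große, *The Hijazi inequality on conformally parabolic manifolds*, arXiv:0804.3878.

[G2] N. Große, *Solutions of the equation of a spinorial Yamabe-type problem on manifolds of bounded geometry*, arXiv:1004.3387.

[GL] M. Gromov, H. B. Lawson, *Positive scalar curvature and the Dirac operator on complete Riemannian manifolds*, Publ. Math. IHÉS 58 (1983).

[H] O. Hijazi, *A conformal lower bound for the smallest eigenvalue of the Dirac operator and Killing spinors*, Comm. Math. Phys. 104 (1986), 151–162.

[N] R. Nakad, *The Hijazi inequalities on complete Riemannian $\mathrm{Spin}^c$ manifolds*, Adv. Math. Phys. 2011, Article 471810.

[R] G.-C. Rota, *On models for linear operators*, Comm. Pure Appl. Math. 13 (1960).

[SY] R. Schoen, S.-T. Yau, *Conformally flat manifolds, Kleinian groups and scalar curvature*, Invent. Math. 92 (1988).

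[WZ] J. Wang, B. Zhu, *Sharp bottom spectrum and scalar curvature rigidity*, arXiv:2408.08245.
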